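\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Pol}[1]{\RR[x]_{\le #1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\sos}{\mathsf{SoS}}
\newcommand{\pc}{\mathsf{PC}}
\newcommand{\pcrad}{\mathsf{PC}^{\mathrm{rad}}}
\newcommand{\tpc}{\mathsf{TPC}}
\newcommand{\tsos}{\mathsf{TSoS}}
\newcommand{\Base}{\mathsf{B}}
\newcommand{\Tind}{\mathsf{T}_{\mathrm{ind}}}
\newcommand{\Tmul}{\mathsf{T}_{\mathrm{mul}}}
\newcommand{\Dom}{\mathsf{Dom}}
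\newcommand{\Tot}{\mathsf{Tot}}
\newcommand{\Mul}{\mathsf{Mul}}
\newcommand{\Sum}{\mathsf{Sum}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Find}{F_{\mathrm{ind}}}
\newcommand{\Fring}{F_{\mathrm{ring}}}
\renewcommand{\phi}{\varphi}

\begin{document}
\sloppy

\title{First-Order Reasoning with Inequalities and\\ Constant Degree Sum-of-Squares Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Part, Thapen and Tzameret characterized the families of polynomial equations that have constant degree sum-of-squares ($\sos$) refutations by a first-order theory $\tsos$. That theory has no inequality symbol, and their main open problem was to find a theory of the same propositional strength that reasons directly about inequalities. We give such a theory. It uses classical logic, and has a single linear ordering, a rule for multiplying inequalities, and induction for all formulas without ring quantifiers. We prove that it captures constant degree $\sos$ exactly, for derivations as well as refutations, and with inequalities allowed as assumptions.

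The theory omits one axiom of $\tsos$, the integral domain axiom. By a new $\sos$ lower bound we show that this is necessary: any extension of $\tsos$ in which squares, and sums of nonnegative terms, are nonnegative goes beyond constant degree $\sos$. We then determine which combinations of five natural principles about ordered rings stay within constant degree.

We also answer a propositional question of the same authors. In characteristic zero, we show that some systems in $n$ Boolean variables have degree $2$ refutations in polynomial calculus with the radical rule, but need degree $\Omega(n)$ without it.
\end{abstract}

\section{Introduction}

This work is about which first-order arguments with inequalities can be turned into sum-of-squares proofs of constant degree. The system $\sos$ goes back to Grigoriev and Vorobjov~\cite{GV01}. Its low degree proofs are solutions of semidefinite programs, and since the work of Barak \emph{et al.}~\cite{BBH12} many algorithms have been analysed by taking an ordinary proof of an inequality and checking that it can be carried out in low degree (see the survey~\cite{FKP19}). One would like a logical criterion that makes this check unnecessary.

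Part, Thapen and Tzameret~\cite{PTT} gave a criterion of this kind, in the style of bounded arithmetic. Their theory $\tsos$ talks about indices, ring elements, sums of variable length and an unspecified sequence $X$ of Boolean values. Their main theorem says that a family of sets of equations has constant degree $\sos$ refutations if and only if $\tsos$ refutes the formula describing the family.

However, $\tsos$ has no symbol for $\ge$, so that its user still has to supply explicit sums of squares. It is shown in~\cite[Section~9]{PTT} that adding an ordering with the usual axioms and induction makes the theory too strong. The main problem left open there is to find a theory that reasons robustly about an ordering, proves the soundness of $\sos$, and still translates into constant degree. The authors suggest labelling each inequality with a degree, restricting disjunctions in induction formulas, and passing to intuitionistic logic. We give a solution that needs none of these three devices, and show that the restrictions it does have are necessary.

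\subsection{Our results}

The main result is the translation theorem, Theorem~\ref{thm:main}. We summarize it and the results around it in the order in which they appear. Throughout the paper, all propositional systems include the Boolean axioms.

\subsubsection{Propositional proofs}

Section~\ref{sec:prop} contains two degree lower bounds. The first is about a sum in which every term is a square, but only by a case distinction. It will set the limits for our theories.

\begin{theorem*}[Theorem~\ref{thm:cases}; informal]
For explicit affine forms $U_i,V_i,W$ in $n$ Boolean variables, the equations $V_i(V_i-U_i^2)=0$ and $1+\sum_i(V_i+W^2)=0$ require $\sos$ refutations of degree $n^{\Omega(1)}$.
\end{theorem*}

The second is about $\pcrad$, the polynomial calculus $\pc$ extended by the rule that infers $p=0$ from $p^2=0$. The algebraic theory $\tpc$ of~\cite{PTT} translates into this system. Whether $\pc$ simulates $\pcrad$ refutations in characteristic zero is left open in~\cite[Section~2.3]{PTT}. We show that the gap is as large as possible, up to a constant factor.

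\begin{theorem*}[Theorem~\ref{thm:radical}; informal]
In characteristic zero there are quadratic systems in $n$ variables that have $\pcrad$ refutations of degree $2$, and require degree $\Omega(n)$ and size $2^{\Omega(n)}$ in $\pc$.
\end{theorem*}

\subsubsection{The first-order theories}

In Section~\ref{sec:theories} we define a base theory $\Base$. It consists of $\tsos$ without the integral domain axiom $\Dom$, together with a partial order that respects addition and makes squares nonnegative. We consider four further principles: the order is total ($\Tot$); products of nonnegative elements are nonnegative ($\Mul$); big sums of nonnegative terms are nonnegative ($\Sum$); and induction holds for all formulas without ring quantifiers ($\Ind$). Formulas in $\Ind$ may contain inequalities, negations and any number of alternating index quantifiers.

Our main theory $\Tind$ is $\Base+\Tot+\Ind$, with multiplication of inequalities available as a \emph{rule}. A second theory, $\Tmul=\Base+\Mul+\Sum$, has multiplication as an axiom but no induction on inequalities. Section~\ref{sec:examples} gives two sample proofs.

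\subsubsection{Propositional translations}

Sections~\ref{sec:formulas} to~\ref{sec:formalize} state and prove the following.

\begin{theorem*}[Theorem~\ref{thm:main}; informal]
Let $\phi$ describe a family $\cS_n$ of sets of polynomial equations and inequalities, and let $t$ describe a family of polynomials $t_n$. The inequalities $t_n+\epsilon\ge0$, for $\epsilon>0$, have $\sos$ derivations from $\cS_n$ of one fixed degree if and only if $\Tind$ derives the corresponding statement from $\phi$. The same holds for $\Tmul$.
\end{theorem*}

The characterization in~\cite{PTT} concerns the case where $t=-1$ and $\cS_n$ contains only equations. Our proof is model-theoretic, and we do not give an explicit bound on the degree in terms of the first-order proof.

\subsubsection{Beyond $\Tind$ and $\Tmul$}

The goal first stated in~\cite[Section~9]{PTT} is an ordered theory that \emph{extends} $\tsos$. In Section~\ref{sec:beyond} we show that no such theory translates into constant degree, once squares are nonnegative and $\Sum$ holds. We also obtain a complete classification.

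\begin{theorem*}[Theorem~\ref{thm:classify}; informal]
An extension of $\Base$ by some of the five principles captures constant degree $\sos$ if and only if these all lie in one of the sets
\[
\{\Tot,\Sum,\Ind\},\qquad \{\Mul,\Sum\},\qquad \{\Dom,\Tot,\Mul\}.
\]
\end{theorem*}

\subsection{Relation to previous work}

The language, the order-free axioms and the translation of terms are from~\cite{PTT}, and Section~\ref{sec:formalize} adapts the reflection argument given there. For the other direction, \cite{PTT} uses cut elimination followed by an extension of Berkholz's simulation of $\pc$ by $\sos$~\cite{Ber18}. We instead build a model of the theory from the absence of proofs. This way of relating theories and proof systems is familiar from Paris and Wilkie~\cite{PW85} and Ajtai~\cite{Ajt94}; see also~\cite{Kra95}. Our model is made from pseudo-expectations~\cite{BBH12}. We use their duality with proofs (cf.~Atserias and Hakoniemi~\cite{AH19}), and the fact that the kernel of a moment matrix behaves like a real radical ideal (Lasserre, Laurent and Rostalski~\cite{LLR08}).

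That induction on inequalities is too strong together with either $\Dom$ or $\Mul$ is already indicated in~\cite[Section~9]{PTT}. Our negative result for $\Dom+\Sum$ uses no induction on inequalities. The lower bound behind it builds on Grigoriev's functional for the knapsack problem~\cite{Gri01}.

The radical rule is due to Grigoriev and Hirsch~\cite{GH03}. Lower bounds for \emph{deriving} $p=0$ from $p^2=0$ without it were proved in~\cite{PTT} for degree, and by Alekseev~\cite{Ale26} for bit size in a system with extension variables. We know of no earlier degree separation for refutations. Our proof follows the outline of the subset sum lower bound of Impagliazzo, Pudl\'ak and Sgall~\cite{IPS99}, but must handle linearly many linear forms at once. For this we extend the $\mathfrak{sl}_2$ commutator argument for a single form (cf.~Proctor~\cite{Pro82}), in the manner of Bochner's vanishing technique, and use well-spread subspaces of the kind found by Kashin~\cite{Kas77}.

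\section{Propositional systems}\label{sec:prop}

\subsection{Static systems and pseudo-expectations}

Write $\Pol d$ for the real polynomials in $x_0,x_1,\dots$ of degree at most $d$. Let $\cS$ be a possibly infinite set of equations $f_i=0$ and inequalities $g_i\ge0$.

\begin{definition}
An \emph{$\sos$ derivation of $q\ge0$ from $\cS$ of degree $d$} expresses $q$ as a finite sum of polynomials in $\Pol d$, each of the form
\[
r f_i,\qquad r\,(x_j^2-x_j),\qquad\text{or}\qquad s^2G,
\]
where $r,s$ are polynomials and $G$ is a product of at most $d$ of the $g_i$, possibly empty and possibly with repetitions. We write $P_d=P_d(\cS)$ for the set of such $q$. A \emph{refutation} is a derivation of $-1\ge0$.
\end{definition}

For sets of equations this is the system $\mathsf{SoS+Bool}$ of~\cite{PTT}. Each $P_d$ is a convex cone, $P_d\subseteq P_{d+1}$, and $P_d\cdot P_e\subseteq P_{d+e}$. A \emph{pseudo-expectation of degree $D$} for $\cS$ is a linear map $E:\Pol D\to\RR$ with $E(1)=1$ that is nonnegative on $P_D$. We need the following version of the standard duality.

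\begin{lemma}\label{lem:dual}
If $q\in\Pol D\setminus P_{2D}$, then some pseudo-expectation $E$ of degree $D$ has $E(q)\le0$.
\end{lemma}

\begin{proof}
Let $\mu$ be a monomial of degree at most $D$. Modulo the Boolean axioms, in degree $2D$, we have $1+\mu=1+\mu^2$ and $1-\mu=(1-\mu)^2$. So for each $p\in\Pol D$ there is a real $a$ with $a-p\in P_{2D}$. Since $q\notin P_{2D}$, it follows that $P_{2D}$ contains no negative constant. Hence
$\rho(p)=\inf\{a: a-p\in P_{2D}\}$
is a finite sublinear function on $\Pol D$, and $\rho(-q)\ge0$. By the Hahn--Banach theorem there is a linear $E\le\rho$ with $E(-q)=\rho(-q)$. From $\rho(1)\le1$ and $\rho(-1)\le-1$ we get $E(1)=1$. For $p\in P_D$ we get $E(-p)\le\rho(-p)\le0$.
\end{proof}

Given a pseudo-expectation $E$ of degree $4k$, put
\[
Z=\{p\in\Pol k: E(p^2)=0\},\qquad K_a=P_a+Z\quad(0\le a\le k).
\]
Call a convex cone $H$ \emph{complete} if $H\cap-H=Z$ and $H\cup-H=\Pol k$.

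\begin{lemma}\label{lem:kernel}
With this notation:
\begin{enumerate}
\item $Z$ is a vector space on which $E$ vanishes. If $p\in Z$ and $pq\in\Pol k$, then $pq\in Z$.
\item $K_a\cap-K_a=Z$.
\item If $p\in\Pol k\setminus K_a$, then some complete cone contains $K_a$ and omits $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, the form $(p,r)\mapsto E(pr)$ is positive semidefinite on $\Pol{2k}$. So $Z$ is the set of $p\in\Pol k$ with $E(pr)=0$ for all $r\in\Pol{2k}$. Take $r=1$ and $r=pq^2$.

For item 2, since $E$ is nonnegative on $K_a$, it is enough to show that any $p\in P_k$ with $E(p)=0$ lies in $Z$. Here $E$ vanishes on each summand of the derivation of $p$. A summand that is a multiple of an equation or of a Boolean axiom lies in $Z$, because its square is again such a multiple. For a nonzero summand $s^2G$ and any real $\tau$ we have $(s+\tau s^3G)^2G\in P_{3k}$. Thus
\[
2\tau E(s^4G^2)+\tau^2E(s^6G^3)\ge0
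\]
for all $\tau$. This forces $E(s^4G^2)=0$, that is, $s^2G\in Z$.

For item 3, let $C\subseteq\Pol k$ be a convex cone with $C\cap-C=Z$ and let $r\in\Pol k\setminus C$. Then $C'=C-\RR_{\ge0}\,r$ also satisfies $C'\cap-C'=Z$. Indeed, if $c_1-\tau_1r=-(c_2-\tau_2r)$ then $(\tau_1+\tau_2)r\in C$, so $\tau_1=\tau_2=0$. Apply this to $K_a$ and $p$, and use Zorn's lemma to extend the result to a convex cone $H\subseteq\Pol k$ that is maximal subject to $H\cap-H=Z$. By the same observation $H$ is complete. It contains $-p$, and $p\notin Z$, so it omits $p$.
\end{proof}

\subsection{A lower bound for sums of case distinctions}

Let $m=4d$ and $N=d^{22}$. Take $2N+1$ disjoint groups of $m$ variables. For each group form the sum of its variables minus $m/2$, and call these affine forms $U_i,V_i$ (for $i<N$) and $W$. Let $\cC_d$ be the set of equations
\[
V_i(V_i-U_i^2)=0\quad(i<N),\qquad\qquad 1+\sum_{i<N}(V_i+W^2)=0.
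\]
It has $O(d^{23})$ variables; we have not tried to optimize this. It is unsatisfiable, as each $V_i$ must equal $0$ or $U_i^2$.

\begin{theorem}\label{thm:cases}
For large $d$, the set $\cC_d$ has no $\sos$ refutation of degree $2\lfloor d/3\rfloor$.
\end{theorem}

We first explain how a group, with affine form $U$, can imitate a real variable $u$. Let $\Lambda_U$ be the linear map that sends a monomial involving exactly $j$ distinct variables of the group to $\binom{u+m/2}{j}/\binom mj$, and treats all other variables as constants. It does not increase degree, and it annihilates multiples of the Boolean axioms of the group. A check on monomials gives $\Lambda_U(Up)=u\Lambda_U(p)$ when $\deg p<m$. We use two known facts.
\begin{itemize}
\item If $q$ is a polynomial of degree at most $d$ in the variables of the group, then $\Lambda_U(q^2)\ge0$ for all real $u$ with $d-1<u+m/2<m-d+1$ (Grigoriev~\cite{Gri01}; this also follows from Blekherman's theorem, proved in~\cite{LPWY16}). For us this range includes $[-1,1]$.
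\item A real symmetric matrix polynomial in $u$ of degree at most $2e$ that is positive semidefinite on $[-1,1]$ equals $A^TA+(1-u^2)B^TB$, for real, possibly rectangular, matrix polynomials $A,B$ of degree at most $e$ (Dette and Studden~\cite{DS02}).
\end{itemize}
Let $e\le d$ and $q=\sum_\mu q_\mu\mu$, where $\mu$ ranges over the monomials of degree at most $e$ in the group and the $q_\mu$ are polynomials in other variables. Applying the two facts to the matrix $(\Lambda_U(\mu\mu'))_{\mu,\mu'}$ gives
\begin{equation}\label{eq:sym}
\Lambda_U(q^2)=\sum_j a_j^2+(1-u^2)\sum_j b_j^2,
\end{equation}
where each $a_j$ and $b_j$ is a combination of the $q_\mu$ with coefficients in $\RR[u]$ of degree at most $e$.

A \emph{block} is a pair of groups, with forms $U$ and $V$. The next lemma exploits the tangency of the curves $v=0$ and $v=u^2$ to give $V$ a negative pseudo-expectation.

\begin{lemma}\label{lem:block}
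There is a linear functional $E_0$ on polynomials in the variables of a block such that:
\begin{enumerate}
\item $E_0$ vanishes on multiples of the Boolean axioms, and on multiples of $V(V-U^2)$ of degree at most $m$;
\item $E_0((1+\sigma V)q^2)\ge0$ whenever $\sigma\in\{-1,0,1\}$ and $\deg q\le d$;
\item $E_0(1)=1$ and $E_0(V)=-\gamma$, where $0<\gamma\le1$ and $\gamma=\Omega(d^{-10})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F\in\RR[u,v]$, and a number $\kappa\ge1$ chosen below, define
\[
\lambda(F)=\int_{-1/2}^{1/2}\big(F(s,0)+F(s,s^2)\big)\,ds+\kappa F(0,0)-\partial_vF(0,0).
\]
Then $\lambda(1)=\kappa+2$ and $\lambda(v)=-11/12$, and $\lambda$ vanishes on all multiples of $v(v-u^2)$. Set $E_0(q)=\lambda(\Lambda_V\Lambda_Uq)/(\kappa+2)$. This gives item 1, and also item 3 provided that $\kappa=O(d^{10})$.

By two applications of~\eqref{eq:sym}, item 2 reduces to showing $\lambda(\omega f^2)\ge0$, where $f$ has degree at most $d$ in each of $u,v$ and
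\[
\omega=(1-u^2)^a(1-v^2)^b(1+\sigma v),\qquad a,b\in\{0,1\}.
\]
On both arcs of integration $\omega\ge\frac34\cdot\frac{15}{16}\cdot\frac34>\frac12$. Also $\omega(0,0)=1$ and $\partial_v\omega(0,0)=\sigma$. So, writing $I=\int_{-1/2}^{1/2}(f(s,0)^2+f(s,s^2)^2)\,ds$, we have
\begin{equation}\label{eq:lambda}
\lambda(\omega f^2)\ge \tfrac12I+(\kappa-1)f(0,0)^2-2\,|f(0,0)\,\partial_vf(0,0)|.
\end{equation}
The polynomial $p(s)=f(s,s^2)-f(s,0)$ has degree at most $3d$, and satisfies $p''(0)=2\partial_vf(0,0)$ and $\int_{-1/2}^{1/2}p^2\le2I$. For polynomials of degree at most $e$ on an interval of length one, the Markov and Nikolskii inequalities state that $\|p'\|_\infty\le2e^2\|p\|_\infty$ and $\|p\|_\infty\le(e+1)\|p\|_2$. Hence $(\partial_vf(0,0))^2\le Cd^{10}I$ for an absolute constant $C$, and therefore
\[
2\,|f(0,0)\,\partial_vf(0,0)|\le \tfrac12I+2Cd^{10}f(0,0)^2.
\]
With $\kappa=1+2Cd^{10}$, the right-hand side of~\eqref{eq:lambda} is nonnegative.
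\end{proof}

Let $E_1$ be the product of $N$ copies of $E_0$, one for each block $(U_i,V_i)$. Put $R=-\frac1N(1+\sum_iV_i)$, so that the last equation of $\cC_d$ is $N(W^2-R)=0$. We show that $E_1$ treats $R$ as lying in $[0,1]$.

\begin{lemma}\label{lem:product}
For large $d$ and $\deg q\le d-1$, the functional $E_1$ is nonnegative on $q^2$, $Rq^2$, $(1-R)q^2$ and $R(1-R)q^2$.
\end{lemma}

\begin{proof}
Since $R(1-R)=R(1-R)^2+(1-R)R^2$, it is enough to treat the first three expressions, allowing $\deg q\le d$.

Let $\cH$ be the Euclidean space of polynomials of degree at most $d$ in one block, with inner product $E_0(pp')$, modulo null vectors. By item 2 of Lemma~\ref{lem:block}, the form $E_0(Vpp')$ is represented on $\cH$ by a self-adjoint operator $T$ of norm at most $1$. Let $Q$ be the orthogonal projection onto the complement of the unit vector $1$. Write $T_i$ and $Q_i$ for these operators acting on factor $i$ of $\cH^{\otimes N}$. The polynomial $q$ defines a vector in $\cH^{\otimes N}$ with
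\[
E_1(q^2)=\|q\|^2,\qquad E_1(V_iq^2)=\ang{q,T_iq}.
\]
This deals with $q^2$, and also with $(1-R)q^2$ because $1-R=\frac1N(1+\sum_i(1+V_i))$.

Each monomial of $q$ involves at most $d$ blocks. So $q$ lies in the sum of the eigenspaces of $\sum_iQ_i$ with eigenvalue at most $d$, and $\sum_i\|Q_iq\|^2\le d\|q\|^2$. The operator $T_i+\gamma$ has norm at most $2$, and $(1-Q_i)(T_i+\gamma)(1-Q_i)=0$ because $\ang{1,T1}=-\gamma$. Hence $\ang{q,(T_i+\gamma)q}\le4\|q\|\,\|Q_iq\|$. Summing over $i$ and using Cauchy--Schwarz,
\[
N\cdot E_1(Rq^2)\ge\big(\gamma N-1-4\sqrt{Nd}\big)\|q\|^2.
\]
This is nonnegative for large $d$, as $\gamma N=\Omega(d^{12})$ and $\sqrt{Nd}=d^{23/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cases}]
Let $e=\lfloor d/3\rfloor$. For $p$ of degree at most $2e$, reduce $\Lambda_W(p)$ modulo $w^2-R$ to the form $p_0+wp_1$, where $w$ does not occur in $p_0,p_1$. Define $E(p)=E_1(p_0)$. The reduction does not increase degree. So $E(1)=1$, and $E$ vanishes on all multiples, of degree at most $2e$, of the Boolean axioms and of the equations in $\cC_d$.

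It remains to check that $E(q^2)\ge0$ when $\deg q\le e$. By~\eqref{eq:sym}, $\Lambda_W(q^2)$ is a sum of terms $b^2$ and $(1-w^2)b^2$, where $b$ has degree at most $e$ in $w$ and at most $e$ in the other variables. Such a $b$ reduces to $b_0+wb_1$ with $\deg b_0,\deg b_1\le3e/2\le d-1$. The two kinds of term contribute
\[
E_1(b_0^2+Rb_1^2)\qquad\text{and}\qquad E_1\big((1-R)b_0^2+R(1-R)b_1^2\big),
\]
which are nonnegative by Lemma~\ref{lem:product}. Applying $E$ to a refutation of degree $2e$ would now give $-1\ge0$.
\end{proof}

\subsection{Dynamic systems and the radical rule}

The rest of the paper does not depend on this subsection. Let $\FF$ be a field of characteristic zero. A $\pc$ refutation over $\FF$ derives $1=0$ from the given equations and the Boolean axioms, using linear combinations and multiplication by variables. Its degree is the largest degree of a line, and its size is the total number of monomials. In $\pcrad$ one may also pass from $p^2=0$ to $p=0$.

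\begin{theorem}\label{thm:radical}
For every large $n$ there are linear forms $\ell_1,\dots,\ell_N$ in $x_1,\dots,x_n$, with $N\le n$ and coefficients $\pm1$, such that every $\pc$ refutation over $\FF$ of
\begin{equation}\label{eq:rad}
\ell_1^2=0,\quad\dots,\quad\ell_N^2=0,\qquad \ell_1+\dots+\ell_N-1=0
\end{equation}
has degree $\Omega(n)$ and size $2^{\Omega(n)}$.
\end{theorem}

In $\pcrad$ we refute~\eqref{eq:rad} in degree $2$ and size $O(n^3)$, by deriving each $\ell_i=0$ and adding. The same argument works in the theory $\tpc_\FF$ of~\cite{PTT}. So the radical rule cannot be removed from the translation of that theory, even in the presence of the Boolean axioms.

\begin{definition}
Linear forms $\ell_i=\sum_sa_{is}x_s$, $i=1,\dots,N$, with rational coefficients are \emph{$d$-spread} if for every nonzero $p\in\RR^N$ and every set $S$ of at most $d$ coordinates, the numbers $z_s=\sum_ip_ia_{is}$ satisfy $\sum_{s\in S}z_s^2<\sum_{s\notin S}z_s^2$.
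\end{definition}

\begin{lemma}\label{lem:spread}
There is $\delta>0$ such that for all large $n$, with $d=\lfloor\delta n\rfloor$ and $N=2d+1\le n$, some $N$ forms in $n$ variables with coefficients $\pm1$ are $d$-spread.
\end{lemma}

\begin{proof}
By~\cite[Theorem~5.39]{Ver12} there are constants $C_1,C_2>0$ such that a random $a\times b$ sign matrix $M$ satisfies
\[
\sqrt a-C_1\sqrt b-\tau\le\|Mp\|\le\sqrt a+C_1\sqrt b+\tau\quad\text{for all unit vectors }p
\]
with probability at least $1-2\exp(-C_2\tau^2)$. Take $\tau=\sqrt n/4$, and apply this to a random $n\times N$ matrix and to each of its $\binom nd$ submatrices with $d$ rows. For small $\delta$, a union bound gives a matrix for which all these estimates hold. For unit $p$, the vector $z=Mp$ then has norm at least $(\frac34-O(\sqrt\delta))\sqrt n$, while its restriction to any $d$ coordinates has norm at most $(\frac14+O(\sqrt\delta))\sqrt n$. For small $\delta$ the ratio is below $1/\sqrt2$.
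\end{proof}

Let $A=\FF[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$. Its degree $k$ part $A_k$ has as a basis the multilinear monomials $x_S$ with $|S|=k$.

\begin{lemma}\label{lem:koszul}
Let $\ell_1,\dots,\ell_N$ be $d$-spread and $k\le d$. If $p_1,\dots,p_N\in A_k$ and $\sum_i\ell_ip_i=0$, then $p_i=\sum_j\ell_jq_{ij}$ for some $q_{ij}\in A_{k-1}$ with $q_{ij}=-q_{ji}$.
\end{lemma}

\begin{proof}
The claim is about ranks of rational matrices, so we may take $\FF=\RR$. Declare the $x_S$ orthonormal, and write $\ell^*$ for the adjoint of multiplication by $\ell$. Every tuple of the stated form solves $\sum_i\ell_ip_i=0$. It is thus enough to show that a solution orthogonal to all these tuples is zero. Orthogonality means that $\ell_j^*p_i=\ell_i^*p_j$ for all $i,j$.

The operators $x_s^*$ and $x_t$ commute when $s\ne t$. The operator $x_s^*x_s-x_sx_s^*$ sends $x_S$ to $x_S$ if $s\notin S$, and to $-x_S$ if $s\in S$. Write $p_i=\sum_Sp_{i,S}x_S$ and $z_{S,s}=\sum_ip_{i,S}a_{is}$. Then
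\begin{align*}
0=\Big\|\sum_i\ell_ip_i\Big\|^2
&=\sum_{i,j}\ang{\ell_j^*p_i,\ell_i^*p_j}+\sum_{i,j}\ang{(\ell_j^*\ell_i-\ell_i\ell_j^*)p_i,p_j}\\
&=\sum_{i,j}\|\ell_j^*p_i\|^2+\sum_{|S|=k}\Big(\sum_{s\notin S}z_{S,s}^2-\sum_{s\in S}z_{S,s}^2\Big).
\end{align*}
As the forms are $d$-spread, this is positive unless every $p_{i,S}$ is zero.
\end{proof}

Let $B=\FF[x_1,\dots,x_n]/(x_1^2-x_1,\dots,x_n^2-x_n)$, and let $B_{\le e}$ be the image in $B$ of the polynomials of degree at most $e$. Choose multilinear monomials $b_1,b_2,\dots$ that form a basis of $A/(\ell_1,\dots,\ell_N)$.

\begin{lemma}\label{lem:free}
Let the forms be $d$-spread and $e\le d$. Each element of $B_{\le e}$ has a unique expression $\sum_rp_r(\ell_1,\dots,\ell_N)\,b_r$ with $p_r\in\FF[y_1,\dots,y_N]$ and $\deg p_r\le e-\deg b_r$.
\end{lemma}

\begin{proof}
Let $\pi$ be the map onto $A$ from the free graded $\FF[y]$-module on the $b_r$, where $y_i$ acts as $\ell_i$. We show by induction on $k\le d$ that $\pi$ is injective in degree $k$. Let $\xi$ have degree $k$ and $\pi(\xi)=0$. By the choice of the $b_r$ we can write $\xi=\sum_iy_i\xi_i$. Lemma~\ref{lem:koszul} gives $\xi_{ij}=-\xi_{ji}$ with $\pi(\xi_i)=\pi(\sum_jy_j\xi_{ij})$. By the inductive hypothesis $\xi_i=\sum_jy_j\xi_{ij}$, and so $\xi=0$.

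Thus the products $\ell^\alpha b_r$ with $|\alpha|+\deg b_r=k$ are a basis of $A_k$. Under the identification $A_k=B_{\le k}/B_{\le k-1}$ they correspond to the same products computed in $B$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
Take $d$, $N$ and the forms from Lemma~\ref{lem:spread}. Put $h_0=\sum_iy_i-1$ and $h_i=y_i^2$. Let $J_e\subseteq\FF[y]$ be the span of the products $qh_i$ of degree at most $e$, so that $J_e=0$ for $e\le0$.

We claim that for $1\le e\le d$, every $p\in J_e$ of degree less than $e$ lies in $J_{e-1}$. Write $p=qh_0+p'$, where $q$ is multilinear of degree at most $e-1$ and $p'\in(y_1^2,\dots,y_N^2)$. The degree $e-1$ part of $q$ is annihilated by $\sum_iy_i$ in $\FF[y]/(y_1^2,\dots,y_N^2)$. The single form $\sum_iy_i$ is $d$-spread, since $N=2d+1$, so this part is zero by Lemma~\ref{lem:koszul}. Hence $qh_0$ and $p'$ have degree at most $e-1$. As every monomial of $p'$ is divisible by some $y_i^2$, the claim follows.

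Now let $I_e\subseteq B_{\le e}$ be the span of the products $q\cdot h_i(\ell)$ with $q\in B_{\le e-\deg h_i}$. Expanding $q$ by Lemma~\ref{lem:free} shows that, for $e\le d$,
\[
I_e=\Big\{\sum_rp_r(\ell)\,b_r: p_r\in J_{e-\deg b_r}\Big\}.
\]
By the claim and the uniqueness in Lemma~\ref{lem:free}, $I_e\cap B_{\le e-1}=I_{e-1}$ for $1\le e\le d$. In particular $1\notin I_d$, as $I_0=0$.

On the other hand, every line of a $\pc$ derivation from~\eqref{eq:rad} of degree $d$ has its image in $I_d$. This is clear for axioms and linear combinations. The premise of a multiplication has degree at most $d-1$, so it lies in $I_{d-1}$, and the conclusion lies in $I_d$. Hence there is no refutation of degree $d$. The size bound follows from~\cite{IPS99}: a constant degree system with a $\pc$ refutation of size $M$ has one of degree $O(\sqrt{n\log M})$.
\end{proof}

\section{Ordered first-order theories}\label{sec:theories}

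\subsection{The language}

We recall the language of~\cite[Section~3]{PTT}. There is an \emph{index} sort and a \emph{ring} sort, each with equality. The ring sort has the operations $+,-,\cdot$, and the \emph{oracle} $X$ maps indices to ring elements. The sets $\Find$ and $\Fring$ contain a symbol for every function $\NN^k\to\NN$ and $\NN^k\to\RR$ respectively. For each ring term $t(i)$, possibly with parameters of both sorts, there is a \emph{big sum} term $\sum_{i<n}t(i)$, and these can be nested. We add one relation $\ge$ on the ring sort.

A formula is \emph{oracle-free} if it mentions neither $X$ nor any ring variable, even inside big sums. The class $\Phi_=$ is generated from equations and oracle-free formulas not containing $\ge$, by $\wedge$, $\vee$ and universal quantifiers of either sort.

\subsection{The axioms}

We use classical logic with equality. The theory $\tsos$ of~\cite{PTT}, which does not use $\ge$, consists of:
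\begin{itemize}
\item the axioms of commutative rings;
\item $\sum_{i<0}t(i)=0$ and $\sum_{i<j+1}t(i)=\sum_{i<j}t(i)+t(j)$;
\item \emph{background truth}, that is, all oracle-free sentences true in $(\NN,\RR)$;
\item the Boolean axiom $X(i)(1-X(i))=0$;
\item the \emph{sum-of-squares scheme} $\sum_{i<n}t(i)^2=0\wedge j<n\supset t(j)=0$;
\item induction, $\psi(0)\wedge\forall i\,(\psi(i)\supset\psi(i+1))\supset\forall n\,\psi(n)$, for $\psi\in\Phi_=$;
\item the integral domain axiom $\Dom$, which is $xy=0\supset(x=0\vee y=0)$.
\end{itemize}
All schemes allow parameters of both sorts.

\begin{definition}
The theory $\Base$ has all axioms of $\tsos$ except $\Dom$, with background truth extended to sentences containing $\ge$. It also states that $\ge$ is a partial order and that, for each $a\in\Fring$,
\[
x\ge y\supset x+z\ge y+z,\qquad x^2\ge0,\qquad a(\bar\imath)\ge0\wedge x\ge0\supset a(\bar\imath)\,x\ge0.
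\]
\end{definition}

The sum-of-squares scheme with one summand shows that $\Base$ proves $x^2=0\supset x=0$. Besides $\Dom$ we consider the following principles.
\[
\begin{array}{ll}
\Tot: & x\ge y\vee y\ge x\\[2pt]
\Mul: & x\ge0\wedge y\ge0\supset xy\ge0\\[2pt]
\Sum: & (\forall i<n\ \ t(i)\ge0)\supset\sum_{i<n}t(i)\ge0,\ \text{ for each ring term } t\\[2pt]
\Ind: & \text{induction for every formula that has no ring quantifiers.}
\end{array}
\]
Over $\Base$, the scheme $\Sum$ follows by induction on $k$ in the atomic formula $\sum_{i<\min(k,n)}t(i)\ge0$. In particular $\Ind$ implies $\Sum$.

\begin{definition}
The theory $\Tmul$ is $\Base+\Mul+\Sum$. The theory $\Tind$ is $\Base+\Tot+\Ind$ together with the \emph{product rule}
\[
\frac{\theta\supset s\ge0\qquad\quad\theta\supset t\ge0}{\theta\supset st\ge0}
\]
where $s,t$ are ring terms and $\theta$ is any formula not containing $\ge$. Free variables are allowed. We say that $\Tind$ \emph{derives $\psi$ from} a sentence $\phi$ if $\psi$ is in the least set that contains $\phi$ and the axioms and is closed under first-order deduction and the product rule.
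\end{definition}

So in $\Tind$ we may multiply inequalities that have been established from $\phi$ and order-free side conditions, even if their proofs used induction. We may not multiply an inequality that is only temporarily assumed, such as an inductive hypothesis, except by a nonnegative scalar.

\section{Examples of first-order proofs}\label{sec:examples}

The following principles are well known, and we include them only to show how $\Tind$ is used. Neither proof has to keep track of degrees.

\subsection{The pigeonhole principle}

Treat $X$ as binary, using a pairing function. Assume that $\sum_{j<n}X(i,j)\ge1$ for all $i\le n$, and that $X(i,j)+X(i',j)\le1$ for distinct $i,i'\le n$ and $j<n$. Each $X(i,j)$ is a square, hence nonnegative. Multiplying the second assumption by $X(i,j)$ gives $X(i,j)X(i',j)\le0$, so this product, which is itself a square, is zero. Then $h_j=\sum_{i\le n}X(i,j)$ satisfies $h_j^2=h_j$, and so $1-h_j=(1-h_j)^2\ge0$. Summing gives $n+1\le\sum_{j<n}h_j\le n$, a contradiction.

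\subsection{The maximum principle}

Take a family of finite connected graphs, each with a nonempty set of boundary vertices, and a ring term $s(v)$. Assume that $s(v)\le0$ on the boundary, and that elsewhere $s(v)$ is at most the average of $s$ over the neighbours of $v$. We show that $s(v)\le0$ everywhere. By $\Tot$ and induction on $\exists v\le k\,\forall v'\le k\ s(v)\ge s(v')$, the term $s$ attains a maximum. By the least number principle, which follows from $\Ind$, we can pick a maximizing vertex $v$ closest to the boundary. If $v$ is not on the boundary, then some neighbour is closer and so has a strictly smaller value. The average is then strictly below $s(v)$, which is impossible.

\section{Propositional translations of formulas}\label{sec:formulas}

Let $t(\bar\imath)$ be a ring term with no free ring variables. For $\bar n\in\NN$, the polynomial $\ang t_{\bar n}$ is the value of $t(\bar n)$ in the structure
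\[
\mathcal A=(\NN,\ \RR[x_0,x_1,\dots]),\qquad X(i)=x_i,
\]
where the remaining function symbols have their natural meanings. Its degree is bounded independently of $\bar n$. Conversely, every family of polynomials of bounded degree is the translation of a single term, because its coefficients and monomials can be listed by functions in $\Fring$ and $\Find$~\cite[Section~5.1]{PTT}.

A \emph{system} is a formula
\[
\phi(n):=\forall i\,\big(f(n,i)=0\wedge g(n,i)\ge0\big),
\]
where $f$ and $g$ are ring terms with only the free variables shown. It translates into the sets
\[
\cS_n=\{\ang f_{n,i}=0,\ \ang g_{n,i}\ge0: i\in\NN\}.
\]
A system is \emph{equational} if the second conjunct is absent. Every family of countable sets of constraints of bounded degree comes from a system. In particular, equational systems cover all the families treated in~\cite[Section~8]{PTT}. For an equational system, the theorem proved there says that the $\cS_n$ have $\sos$ refutations of constant degree if and only if $\tsos\vdash\forall n\,\neg\phi(n)$.

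We can now state the main theorem. Let $c$ be a new index constant, and let $\epsilon(j)\in\Fring$ denote $1/(j+1)$.

\begin{theorem}\label{thm:main}
Let $\phi(n)$ be a system with translation $\cS_n$, and let $t(n)$ be a ring term with no other free variables. The following are equivalent.
\begin{enumerate}
\item There is $d\in\NN$ such that, for all $n\in\NN$ and all real $\epsilon>0$, the inequality $\ang t_n+\epsilon\ge0$ has an $\sos$ derivation from $\cS_n$ of degree $d$.
\item $\Tind$ derives $\forall j\ t(c)+\epsilon(j)\ge0$ from $\phi(c)$.
\item $\Tmul+\phi(c)$ proves $\forall j\ t(c)+\epsilon(j)\ge0$.
\end{enumerate}
In particular, taking $t=-1$, each of the two theories derives a contradiction from $\phi(c)$ if and only if the sets $\cS_n$ have $\sos$ refutations of constant degree.
\end{theorem}

\section{Propositional translations of proofs}\label{sec:model}

We show that each of items 2 and 3 of Theorem~\ref{thm:main} implies item 1. Assuming that item 1 fails, we build one ring and equip it with several orderings. A partial ordering $K$ will satisfy $\Tmul$. A family of linear orderings will satisfy the axioms of $\Tind$. The product rule will be sound because the intersection of this family is $K$.

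\subsection{The ring}

As item 1 fails, for each $k$ there are $n_k,j_k$ with $\ang t_{n_k}+2\epsilon(j_k)\notin P_{8k}(\cS_{n_k})$. For every large $k$, Lemma~\ref{lem:dual} gives a pseudo-expectation $E_k$ of degree $4k$ for $\cS_{n_k}$ such that
\begin{equation}\label{eq:negative}
E_k\big(\ang t_{n_k}+\epsilon(j_k)\big)<0.
\end{equation}
Let $Z_k$ and $K_{k,a}$ be the space and the cones attached to $E_k$ in Lemma~\ref{lem:kernel}. Fix a nonprincipal ultrafilter on $\NN$. ``Almost all $k$'' will mean all $k$ in some set of the ultrafilter.

We define a structure $M$. Its index sort is the ultrapower of $\NN$, with $c$ interpreted as the class of $(n_k)$. Its ring elements are the sequences $(p_k)$ of polynomials \emph{of bounded degree}, where $(p_k)$ and $(q_k)$ are identified if $p_k-q_k\in Z_k$ for almost all $k$. Function symbols act in each coordinate as they do in $\mathcal A$.

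This is well defined. By item 1 of Lemma~\ref{lem:kernel}, the sequences identified with zero form a proper ideal in the ring of sequences of bounded degree. So the quotient is an $\RR$-algebra. For big sums we use the following fact, which is immediate by induction on terms.
\begin{quote}
$(*)$ Every ring term $s(\bar\imath,\bar y)$ is equal in $\mathcal A$ to a polynomial in its ring variables $\bar y$, whose finitely many coefficients are terms without ring variables.
\end{quote}
These coefficients have bounded degree. Hence every term maps sequences of bounded degree to sequences of bounded degree, and respects the identification.

\subsection{The orderings}

For $a\in\NN$, let $K^a$ be the set of ring elements $(p_k)$ with $p_k\in K_{k,a}$ for almost all $k$. Put $K=\bigcup_{a\in\NN}K^a$. Each element of $K^a$ has a representative with $p_k\in P_a(\cS_{n_k})$ for all $k$. So $K$ is closed under addition and multiplication. It contains all squares, and $K\cap-K=\{0\}$ by item 2 of Lemma~\ref{lem:kernel}.

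Suppose we choose, for each large $k$, a complete cone $H_k$ for $E_k$. Let $H$ be the set of ring elements $(p_k)$ with $p_k\in H_k$ for almost all $k$. We call a set $H$ of this form \emph{admissible} if $K\subseteq H$. We write $(M,H)$ for the expansion of $M$ in which $x\ge y$ means $x-y\in H$, and similarly $(M,K)$.

\begin{lemma}\label{lem:intersection}
$K$ is the intersection of the admissible sets. In particular, as $-1\notin K$, admissible sets exist.
\end{lemma}

\begin{proof}
Let $p=(p_k)\notin K$. For almost all $k$ we have $p_k\in\Pol k\setminus K_{k,0}$. For these $k$ let $a_k$ be the largest $a\le k$ with $p_k\notin K_{k,a}$, and use item 3 of Lemma~\ref{lem:kernel} to choose a complete cone $H_k\supseteq K_{k,a_k}$ omitting $p_k$. Choose the other $H_k$ arbitrarily. Then $p\notin H$. For each fixed $a$ we have $p\notin K^a$, so $a_k\ge a$ for almost all $k$, and therefore $K^a\subseteq H$.
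\end{proof}

\begin{lemma}\label{lem:H}
If $H$ is admissible, then $(M,H)$ satisfies $\Base+\Tot+\Ind+\phi(c)$.
\end{lemma}

\begin{proof}
The ring axioms and the axioms for big sums hold in each coordinate. The Boolean axiom and the equations in $\phi(c)$ hold because the corresponding elements lie in $K\cap-K$. The inequalities in $\phi(c)$, and the axiom $x^2\ge0$, hold because $K\subseteq H$. The other order axioms, including $\Tot$, hold because each $H_k$ is a complete cone; note that for almost all $k$ the real numbers in $H_k$ are exactly the nonnegative ones.

For the sum-of-squares scheme, suppose that $\sum_{i<m}s(i)^2=0$ in $M$. Write $s_k(i)$ for the value of $s(i)$ in coordinate $k$. For almost all $k$ we have $\sum_{i<m_k}E_k(s_k(i)^2)=0$, and hence $s_k(i)\in Z_k$ for all $i<m_k$. So $s(j)=0$ for every $j<m$ in $M$.

Next let $\psi$ have no ring quantifiers. Say that $\psi$ \emph{holds at $k$} if it is true in $\mathcal A$ when its parameters are replaced by their $k$th coordinates, ring equations $s=s'$ are read as $s-s'\in Z_k$, and $s\ge s'$ is read as $s-s'\in H_k$. Then $\psi$ holds in $(M,H)$ if and only if it holds at almost all $k$. This is true by definition for atomic formulas, and the steps for connectives and index quantifiers are those of \L o\'s's theorem, since the index sort is a full ultrapower. At each $k$ the indices range over $\NN$, so every instance of $\Ind$ holds at $k$. This gives $\Ind$. It also gives background truth, since at almost all $k$ the relations $=$ and $\ge$ have their usual meaning on real numbers.

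It remains to treat induction for $\Phi_=$ formulas that have ring quantifiers. We show that these quantifiers can be eliminated in $M$. By passing to prenex conjunctive normal form, with oracle-free subformulas treated as atoms, it is enough to consider $\forall\bar y\,(s_1(\bar y)=0\vee\dots\vee s_r(\bar y)=0)$. Expand each $s_l$ by $(*)$. If $s_l$ has a nonzero coefficient in $M$, then the real tuples $\bar y$ with $s_l(\bar y)=0$ form a proper algebraic set. Finitely many such sets do not cover all real tuples. So the formula holds if and only if, for some $l$, all coefficients of $s_l$ are zero. This condition is quantifier-free.
\end{proof}

\begin{lemma}\label{lem:K}
$(M,K)$ satisfies $\Tmul+\phi(c)$.
\end{lemma}

\begin{proof}
The axioms not containing $\ge$ hold by Lemma~\ref{lem:H}. So does background truth, as $K$ agrees with any admissible $H$ on sequences of real numbers. The order axioms, $\Mul$ and $\phi(c)$ follow from the properties of $K$ noted above.

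For $\Sum$, suppose that $s(i)\in K$ for all $i<m$ in $M$, where we may assume $m_k>0$ for all $k$. Define the \emph{level} of a polynomial at $k$ to be the least $a\le k$ for which it lies in $K_{k,a}$, or $\infty$ if there is none. Choose $i_k<m_k$ so that $s_k(i_k)$ has the greatest level. The sequence $(i_k)$ is an index $i<m$ of $M$, so $s(i)\in K^a$ for some $a\in\NN$. By the choice of $i_k$, for almost all $k$ \emph{every} $s_k(i')$ with $i'<m_k$ lies in the convex cone $K_{k,a}$. Hence so does their sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, from items 2 and 3 to item 1]
Suppose that item 1 fails, and let $j$ be the class of $(j_k)$. Since $E_k$ is nonnegative on each $K_{k,a}$, inequality~\eqref{eq:negative} shows that $t(c)+\epsilon(j)\notin K$. By Lemma~\ref{lem:K}, item 3 fails.

Let $\Theta$ be the set of formulas that are true, under all assignments, in $(M,H)$ for every admissible $H$. It is closed under first-order deduction, and by Lemma~\ref{lem:H} it contains $\phi(c)$ and the axioms of $\Tind$. Suppose that it contains $\theta\supset s\ge0$ and $\theta\supset s'\ge0$, where $\theta$ does not contain $\ge$. If an assignment satisfies $\theta$ for one $H$, it does so for all $H$. Then $s,s'\in K$ by Lemma~\ref{lem:intersection}, and so $ss'\in K$. Thus $\Theta$ is closed under the product rule, and contains everything that $\Tind$ derives from $\phi(c)$. By Lemma~\ref{lem:intersection} some admissible $H$ omits $t(c)+\epsilon(j)$, so item 2 fails.
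\end{proof}

\section{Formalizing $\sos$ in $\Tind$ and $\Tmul$}\label{sec:formalize}

For the converse we need the theories to verify polynomial identities. The next lemma is essentially contained in~\cite[Section~7]{PTT}. We give a proof to make clear that $\Dom$ is not used.

\begin{lemma}\label{lem:identity}
Let $s(\bar\imath)$ be a ring term with no free ring variables. If $\ang s_{\bar n}$ is the zero polynomial for all $\bar n$, then the order-free axioms of $\Base$ prove $\forall\bar\imath\ s(\bar\imath)=0$.
\end{lemma}

\begin{proof}
Induction on equations proves the usual laws of big sums: they respect termwise equality, are linear, can be interchanged, and can be padded with zero terms. Let $Y$ be a term with $Y(0)=1$ and $Y(j+1)=X(j)$. By induction on the construction of $s$, there are $d\in\NN$, $m\in\Find$ and $a\in\Fring$ such that, provably,
\[
s(\bar\imath)=\sum_{j_1<m(\bar\imath)}\cdots\sum_{j_d<m(\bar\imath)}a(\bar\imath,j_1,\dots,j_d)\,Y(j_1)\cdots Y(j_d).
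\]
Indeed, symbols from $\Fring$ and the oracle have this form, and $d$ and $m$ can be increased by padding. For a sum, difference or product we combine the coefficients. For a big sum we pad to a common $m$ and move the outer summation onto the coefficients. In each case the new coefficient is an oracle-free term, which equals a symbol from $\Fring$ by background truth.

By interchanging the sums and averaging over the $d!$ permutations, we may take $a$ to be symmetric in $j_1,\dots,j_d$. A symmetric array of coefficients is determined by the polynomial it defines. So it is a background truth that $a$ vanishes throughout the range of summation, and $s(\bar\imath)=0$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, from item 1 to items 2 and 3]
For each $n$ and $j$ fix a derivation of $\ang t_n+\epsilon(j)\ge0$ of degree $d$. Let $h$ be a term with $h(n,0)=1$ and $h(n,i+1)=g(n,i)$. The derivations can be listed by ring terms $r,b,s$ and functions $m,\iota,\mu,\nu_1,\dots,\nu_d\in\Find$, all with $n,j$ as unwritten arguments, so that
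\[
t(n)+\epsilon(j)=\sum_{l<m}\Big(r(l)f(n,\iota(l))+b(l)\big(X(\mu(l))^2-X(\mu(l))\big)+s(l)^2\prod_{e=1}^dh(n,\nu_e(l))\Big)
\]
holds in $\mathcal A$ for all $n,j$. By Lemma~\ref{lem:identity} this equation is provable in $\Base$.

Set $n=c$ and assume $\phi(c)$. The first two terms in the bracket are zero. We can prove $s(l)^2\ge0$, and $h(c,\nu_e(l))\ge0$ for each $e$. So $d$ applications of $\Mul$, or of the product rule with a trivial $\theta$, show that the third term is nonnegative for all $l$. Now apply $\Sum$, which is available in both theories.
\end{proof}

\section{Theories beyond $\Tind$ and $\Tmul$}\label{sec:beyond}

Say that a theory \emph{captures $\sos$} if, for each equational system $\phi$, it proves $\forall n\,\neg\phi(n)$ exactly when the sets $\cS_n$ have $\sos$ refutations of constant degree. Say that it is \emph{too strong} if it refutes some equational system that has no such refutations.

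\subsection{Extensions that are too strong}

\begin{theorem}\label{thm:nogo}
Any theory that contains $\tsos$ and proves $x^2\ge0$, $\neg(-1\ge0)$ and $\Sum$ is too strong. In particular it is not conservative over $\tsos$.
\end{theorem}

\begin{proof}
Consider the equational system that describes the sets $\cC_d$, with $d$ as its parameter, and argue in the theory. By $\Dom$, each $V_i$ is equal to $0^2$ or to $U_i^2$, so $V_i\ge0$. By $\Sum$ with two summands, $V_i+W^2\ge0$. By $\Sum$ again, $-1=\sum_{i<N}(V_i+W^2)\ge0$, a contradiction. By Theorem~\ref{thm:cases} the sets $\cC_d$ have no refutations of constant degree, and so by~\cite{PTT} the system is not refutable in $\tsos$.
\end{proof}

Thus $\Dom$ cannot be added to either of our theories. The two other restrictions in $\Tind$ are also needed: the product rule cannot be made into an axiom, and induction formulas cannot be allowed even one ring quantifier. The proof is a version of the dynamic refutation of the knapsack problem by Grigoriev, Hirsch and Pasechnik~\cite{GHP02}.

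\begin{proposition}\label{prop:knapsack}
$\Base+\Mul+\Ind$ is too strong. So is $\Base$ with induction for formulas $\forall i\,\forall y\ s\ge0$, where $y$ is a ring variable.
\end{proposition}

\begin{proof}
Let $L(k)=\sum_{i<k}X(i)$. The equation $L(2n+1)=n+\frac12$ requires $\sos$ degree $\Omega(n)$~\cite{Gri01}. For integers $a$, coded by indices, put $F(k,a)=(L(k)-a)(L(k)-a-1)$. Then $F(0,a)=a(a+1)$ is a nonnegative scalar, and by the Boolean axiom
\[
F(k+1,a)=X(k)^2F(k,a-1)+(1-X(k))^2F(k,a).
\]
By induction on $k$, the first theory proves $\forall a\ F(k,a)\ge0$ and the second proves $\forall a\,\forall y\ y^2F(k,a)\ge0$. But the equation gives $F(2n+1,n)=-\frac14$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:classify}
Let $\Gamma\subseteq\{\Dom,\Tot,\Mul,\Sum,\Ind\}$. Then $\Base+\Gamma$ captures $\sos$ if $\Gamma$ is contained in one of
\[
\{\Tot,\Sum,\Ind\},\qquad\{\Mul,\Sum\},\qquad\{\Dom,\Tot,\Mul\},
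\]
and otherwise it is too strong.
\end{theorem}

\begin{proof}
Suppose that an equational system has refutations of constant degree. As in Section~\ref{sec:formalize}, the order-free axioms of $\Base$ derive from it an equation $1+\sum_ls(l)^2=0$, which contradicts the sum-of-squares scheme. So we only need to decide which theories are too strong.

For the first two sets, Theorem~\ref{thm:main} shows that they are not. For the third we follow a suggestion in~\cite[Section~9]{PTT}. If $\phi$ has no refutations of constant degree, then by~\cite{PTT} there is a model of $\tsos+\exists n\,\phi(n)$. Its ring is a domain in which a finite sum of squares vanishes only if every term does. By the Artin--Schreier theorem its field of fractions can be ordered. This ordering satisfies $\Tot$, $\Mul$ and the order axioms of $\Base$. To check background truth, let $s(\bar\imath)$ be an oracle-free term. There are $\chi,r\in\Fring$ for which $\tsos$ proves that $s=\chi r^2$, that $\chi=\pm1$, and that $\chi=1$ whenever $r=0$. So $s\ge0$ is equivalent to $\chi=1$, both in the model and over $\RR$. This reduces background truth to the order-free case.

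If $\Gamma$ lies in none of the three sets, then it contains $\Sum$ or $\Ind$, and in either case $\Base+\Gamma$ proves $\Sum$. Moreover $\Gamma$ contains $\Dom$, or both $\Mul$ and $\Ind$, or both $\Mul$ and $\Tot$. The first two cases are Theorem~\ref{thm:nogo} and Proposition~\ref{prop:knapsack}. In the last case $\Dom$ is provable. For suppose that $xy=0$ and, by $\Tot$ and symmetry, that $x^2\ge y^2$. Then $-y^4=(x^2-y^2)y^2\ge0$, so $y^4=0$ and $y=0$.
\end{proof}

\subsection{Orderings labelled by degrees}

Finally we return to the theory with symbols $\ge_d$ sketched in~\cite[Section~9.2]{PTT}, a suitable version of which was expected there to have the strength of constant degree $\sos$. Our model confirms this for induction formulas without ring quantifiers. No restriction on their connectives is needed, and squares of every degree can be placed at the lowest level.

\begin{proposition}
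Take the order-free axioms of $\Base$, and the order axioms of $\Base$ for each of the symbols $\ge_1,\ge_2,\dots$. Add
\[
x\ge_dy\supset x\ge_{d+1}y,\qquad x\ge_d0\wedge y\ge_e0\supset xy\ge_{d+e}0,
\]
together with background truth and $\Ind$ in this language. The resulting theory captures $\sos$.
\end{proposition}

\begin{proof}
Systems with refutations of constant degree are refuted as in the proof of Theorem~\ref{thm:classify}. Given any other equational system, build $M$ as in Section~\ref{sec:model}, with $t=-1$. Let $(p_k)\ge_d(q_k)$ mean that $p_k-q_k\in K_{k,\,d\lfloor\sqrt k\rfloor}$ for almost all $k$. For fixed $d,e$ we have $(d+e)\lfloor\sqrt k\rfloor\le k$ for large $k$. So the order axioms and the two displayed axioms follow from items 1 and 2 of Lemma~\ref{lem:kernel} and the inclusion $P_a\cdot P_b\subseteq P_{a+b}$. Each $\ge_d$ is defined by one cone in each coordinate, so background truth and $\Ind$ hold by the argument in Lemma~\ref{lem:H}. The system is true in this model at $c$, so the theory does not refute it.
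\end{proof}

\end{document}
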